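\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\RR}{\mathbf R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Gr}{\operatorname{Gr}}
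\newcommand{\defi}[1]{\textsf{#1}}

\title{Linear strands and the Castelnuovo--de Franchis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use linear strands of free resolutions to prove a conjecture of Lazarsfeld and Popa on equality in the higher dimensional Castelnuovo--de Franchis inequality. We also improve the slope of the classical inequality for surfaces, which shows that it is strict whenever $q\ge 33$.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--de Franchis inequality is one of the oldest constraints on the invariants of an irregular variety: a surface with no fibration over a curve of genus at least $2$ satisfies $p_g\ge 2q-3$. Pareschi--Popa \cite{PP} extended it to all dimensions, and Lazarsfeld--Popa \cite{LP} showed that the extension reflects the Bernstein--Gel'fand--Gel'fand (BGG) correspondence for the algebra $H^*(X,\OO_X)$. Our aim is to decide when equality can hold. In dimension at least $3$, we show that it never does beyond the numerical range of tori and theta divisors. For surfaces, we show that the inequality is not even asymptotically sharp.

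Our argument has a parallel in the treatment of linear strands by Brown--Erman \cite{BE}. They identify the linear strand of a resolution with an exterior module that is determined in a single extremal degree, and they compare other linear complexes with this canonical one. We make a similar comparison, in the standard graded case, for the linear complexes that arise in generic vanishing theory.

\subsection*{Results}
Let $X$ be a connected compact K\"ahler manifold of dimension $d$, with $q=h^1(X,\OO_X)>0$, and set $\chi=\chi(X,\omega_X)$. An \defi{irregular fibration} of $X$ is a surjective morphism with connected, positive dimensional fibers onto a normal variety of positive dimension whose smooth models have maximal Albanese dimension. If $X$ has no irregular fibrations, then by \cite{PP,LP} we have
\begin{equation}\label{eq:CdF}
\chi\ \ge\ q-d.
\end{equation}
Equality holds for curves, for simple tori ($\chi=0$), and for smooth theta divisors in simple abelian varieties ($\chi=1$). In their discussion of the borderline cases, Lazarsfeld--Popa proposed the following.

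\begin{conj}[\cite{LP}]\label{conj}
If $X$ has no irregular fibrations and $\chi\ge2$, then $\chi>q-d$ when $q$ is very large compared to $\chi$.
\end{conj}

Their reason is that a counterexample would produce a nonsplit vector bundle of small rank $\chi$ on $\PP^{q-1}$. Such bundles are not expected to exist, but ruling them out in general is a well-known open problem. Our first result avoids that problem, and it needs no largeness assumption.

\begin{thm}[see Theorem \ref{thm:algebra} below]\label{intro:main}
Suppose $X$ has no irregular fibrations, $d\ge3$, and $q\ge d+2$.
\begin{enumerate}
\item We have $\chi\ge q-d+1$.
\item If $q<2d$, then $\chi\ge q-d+2$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds as soon as $q\ge\chi+3$.
\end{thm}

The proof concerns a linear complex $C$ built from $H^*(X,\OO_X)$. It maps to the linear strand of its own $H_0$, which is a Koszul complex. When equality holds in \eqref{eq:CdF}, Le Potier's vanishing theorem forces this map to be an isomorphism in all homological degrees less than $d$. Only the last term of $C$ remains unknown, and a dimension count shows that it cannot be small enough. Using Le Potier's theorem to bound the rank of a syzygy bundle goes back to Ein \cite{Ein}. The new point is that, in the borderline case, the same vanishing determines the complex.

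\medskip

For surfaces, no argument of this kind can work (Example \ref{ex:tango}), and the borderline case has been studied by other methods. Consider surfaces with $p_g=2q-3$ and no fibration over a curve of genus at least $2$. For $q=3$, these are birational to symmetric squares of genus $3$ curves \cite{HP,Pirola}. For $q=4$, there are Schoen's surfaces \cite{Schoen,CMR}. For $q=5$, there are none \cite{MPP2}. For $q\ge6$, the canonical map is birational and a minimal model has $K^2\ge7\chi+2$ \cite{MPP1}, with $K^2\ge 8\chi$ under further hypotheses \cite{BNP,MP}. To our knowledge, existence has remained open for $q\ge 6$, and the coefficient $2$ of $q$ in the inequality has not been improved. Let $\alpha(m)$ denote the number of $1$'s in the binary expansion of $m$.

\begin{thm}\label{intro:surface}
Let $X$ be a compact K\"ahler surface with $q\ge33$ and no fibration over a curve of genus at least $2$. Then
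\[
p_g\ \ge\ \frac{31q-7\alpha(q-1)-44}{15}.
\]
In particular, $p_g>2q-3$.
\end{thm}

Since $\alpha(q-1)\le\log_2q$, this gives $p_g\ge(2+\frac1{15})q-O(\log q)$. The proof applies Castelnuovo's genus bound to the threefold swept out by the tangent directions of $X$. The main obstacle is the base locus of the holomorphic $1$-forms. We get around it by using only the exterior submodule of $H^*(X,\Omega^1_X)$ generated in the lowest degree, which is insensitive to the base locus.

Combining the two theorems gives:

\begin{cor}\label{intro:cor}
If $X$ has no irregular fibrations and equality holds in \eqref{eq:CdF}, then either $\chi\le1$, or $X$ is a curve, or $X$ is a surface with $q\le32$.
\end{cor}

We do not settle the existence of surfaces with $p_g=2q-3$ and $6\le q\le32$.

\subsection*{Notation}
We work over $\CC$. In Sections \ref{sec:background}--\ref{sec:equality}, $V$ is a vector space of dimension $q=n+1$ with basis $e_0,\dots,e_n$ and dual basis $x_0,\dots,x_n$. We write $E=\Lambda V$ and $S=\Sym V^*$, and $\PP^n=\operatorname{Proj}S$ is the space of lines in $V$. A point is \defi{very general} if it lies outside a suitable countable union of proper closed analytic subsets.

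\section{Background on the BGG correspondence and the derivative complex}\label{sec:background}

Let $N$ be a finite dimensional graded $E$-module on which $V$ lowers degrees by $1$. The BGG functor $\LL$ sends $N$ to the linear complex of free $S$-modules with
\[
\LL(N)_i=S(-i)\otimes N_i\qquad\text{and differential}\qquad\sum_{l=0}^n x_l\otimes e_l;
\]
see \cite{EFS}. Let $\omega_E$ be the graded dual of $E$, and let $\RR$ be the right adjoint of $\LL$. If $M$ is an $S$-module generated in degree $0$, then the linear strand of its minimal free resolution is $\LL(K)$, where
\[
K=\ker\bigl(M_0\otimes\omega_E\longrightarrow\RR(M)\bigr).
\]
This is proved for arbitrary positive gradings in \cite{BE}. We only need the standard graded case \cite[Corollary 7.11]{Eisenbud}, with $M$ the residue field. There $K=\omega_E$, and $\LL(\omega_E)$ is the Koszul complex.

\begin{defn}\label{def:exact}
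A \defi{$d$-exact algebra} is a finite dimensional graded-commutative algebra $A=\bigoplus_{i=0}^dA_i$, with $A_0=\CC$ and $A_1=V$, such that for each nonzero $v\in V$ the complex
\[
0\to A_0\xrightarrow{v}A_1\xrightarrow{v}\cdots\xrightarrow{v}A_d
\]
is exact at $A_i$ for all $i<d$. We set $\chi(A)=\sum_i(-1)^{d-i}\dim A_i$.
\end{defn}

The geometry enters Theorem \ref{intro:main} only through the following consequence of the work of Green--Lazarsfeld \cite{GL}.

\begin{thm}[{\cite[Theorem A]{LP}}]\label{thm:LP}
If $X$ is a compact K\"ahler manifold of dimension $d$ with $q>0$ and no irregular fibrations, then $A=H^*(X,\OO_X)$ is $d$-exact.
\end{thm}

By Serre duality, $\chi(A)=\chi(X,\omega_X)$ in this case. Any $d$-exact algebra $A$ gives an exact sequence
\begin{equation}\label{eq:F}
0\to A_0\otimes\OO(-d)\to\cdots\to A_{d-1}\otimes\OO(-1)\to A_d\otimes\OO\to\cF\to0
\end{equation}
on $\PP^n$, where $\cF$ is a globally generated vector bundle of rank $\chi(A)$. Let $A^\vee=\bigoplus A_i^*$, and set
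\[
C=\LL(A^\vee)=\bigl[\,S\leftarrow S(-1)\otimes A_1^*\leftarrow\cdots\leftarrow S(-d)\otimes A_d^*\leftarrow0\,\bigr].
\]
Up to a twist, $C$ is dual to the derivative complex of \cite{LP}. The module $H_0(C)$ is the residue field. The dual of the algebra map $E\to A$ gives a morphism
\[
\rho\colon C\longrightarrow\LL(\omega_E)
\]
to the linear strand of $H_0(C)$, and $\rho$ is an isomorphism in homological degrees $0$ and $1$.

We also need the following algebraic form of Catanese's generalized Castelnuovo--de Franchis theorem \cite{Catanese}.

\begin{lemma}\label{lem:decomposable}
Let $A$ be $d$-exact. If $v_1,\dots,v_j\in V$ are linearly independent and $j\le d$, then $v_1\cdots v_j\ne0$ in $A$.
\end{lemma}

\begin{proof}
Take a counterexample with $j$ minimal, so that $j\ge2$. The element $w=v_1\cdots v_{j-1}$ is nonzero, and it is annihilated by $v_1,\dots,v_j$. On the subspace $\PP^{j-1}\subseteq\PP^n$ spanned by these vectors, $w$ is therefore a nonzero section of the kernel $\cZ$ of $A_{j-1}\otimes\OO\to A_j\otimes\OO(1)$. Since $j-1<d$, we have an exact sequence
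\[
0\to A_0\otimes\OO(-j+1)\to\cdots\to A_{j-2}\otimes\OO(-1)\to\cZ\to0.
\]
The line bundles appearing here have no cohomology on $\PP^{j-1}$. Thus $H^0(\cZ)=0$, a contradiction.
\end{proof}

\section{Comparing the derivative complex with a linear strand}\label{sec:strand}

In this section, we show that $\rho$ is nearly an isomorphism when $\chi(A)$ is small.

\begin{thm}\label{thm:strand}
Let $A$ be $d$-exact, with $d\ge3$ and $q\ge d+2$. Set $\delta=\chi(A)-q+d$.
\begin{enumerate}
\item We have $H_i(C)_j=0$ whenever $i>\delta$ and $j<d$. In particular, $\delta\ge0$.
\item Suppose that $\delta=0$, or that $\delta=1$ and $q<2d$. Then $\rho$ is an isomorphism in homological degrees less than $d$. That is, $\Lambda^iV\to A_i$ is bijective for all $i<d$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:strand}(1)}
We first express the homology of $C$ in terms of $\cF$.

\begin{lemma}\label{lem:homology}
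For $0\le i<d$ and all $j$, we have $H_i(C)_j\cong H^{d-i}(\PP^n,\cF^*(j-d))$.
\end{lemma}

\begin{proof}
Dualizing \eqref{eq:F} and twisting gives an exact sequence
\[
0\to\cF^*(-d)\to\widetilde C_d\to\cdots\to\widetilde C_0\to0.
\]
Let $\cZ_i\subseteq\widetilde C_i$ be the sheaf of cycles, so that $\cZ_d=\cF^*(-d)$ and we have exact sequences $0\to\cZ_{i+1}\to\widetilde C_{i+1}\to\cZ_i\to0$. Since $d<n$, every twist of every $\widetilde C_i$ has vanishing $H^l$ for $1\le l\le d$. Therefore
\[
H_i(C)_j\cong H^1(\cZ_{i+1}(j))\cong H^2(\cZ_{i+2}(j))\cong\cdots\cong H^{d-i}(\cZ_d(j)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strand}(1)]
Le Potier's theorem states that an ample vector bundle $\cE$ of rank $r$ on a smooth projective $n$-fold satisfies $H^l(\cE^*)=0$ for $l\le n-r$ \cite[\S7.3]{Laz}. Since $\cF$ is globally generated, $\cF(d-j)$ is ample for $j<d$. Thus,
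\[
H^{d-i}(\cF^*(j-d))=0\quad\text{when }j<d\text{ and }d-i\le n-\chi(A).
\]
The second inequality says that $i\ge\delta+1$. Lemma \ref{lem:homology} now gives the claim for $i<d$. For $i\ge d$ there is nothing to prove, because $C_i$ is generated in degree $i$. Finally, $H_0(C)_0\ne0$, so $\delta\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strand}(2)}
The kernel formula for a linear strand determines each term from the previous two. We use it in the following form.

\begin{lemma}\label{lem:recursion}
Let $2\le j<d$. If $\rho$ is an isomorphism in homological degrees $j-1$ and $j-2$, and $H_j(C)_j=H_{j-1}(C)_j=0$, then $\rho$ is an isomorphism in homological degree $j$.
\end{lemma}

\begin{proof}
In internal degree $j$, the map $\rho$ gives a commutative diagram
\[
\begin{array}{ccccccc}
0&\to&A_j^*&\to&V^*\otimes A_{j-1}^*&\to&\Sym^2V^*\otimes A_{j-2}^*\\
&&\downarrow&&\downarrow&&\downarrow\\
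0&\to&\Lambda^jV^*&\to&V^*\otimes\Lambda^{j-1}V^*&\to&\Sym^2V^*\otimes\Lambda^{j-2}V^*.
\end{array}
\]
The top row is exact by hypothesis, and the bottom row is exact since it is part of the Koszul complex. The two vertical maps on the right are isomorphisms, so the one on the left is as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strand}(2)]
If $\delta=0$, then Part (1) and Lemma \ref{lem:recursion} give the result by induction on $j$.

Suppose $\delta=1$ and $q<2d$. The same induction works for $j\ge3$, so it suffices to show that $\Lambda^2V\to A_2$ is bijective. It is surjective because $H_2(C)_2=0$. For injectivity we argue as follows; in the geometric setting, this step is known from work of Gonz\'alez-Alonso \cite{GA}. A nonzero element of the kernel has the form $\psi=\sum_{l=1}^ru_l\wedge v_l$, where the $2r$ vectors are independent. We have $2r\le q<2d$, so $r+1\le d$. Multiplying $\psi$ by $u_2\wedge\cdots\wedge u_r$ shows that $u_1v_1u_2\cdots u_r=0$ in $A$. This contradicts Lemma \ref{lem:decomposable}.
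\end{proof}

\section{Equality in dimension at least three}\label{sec:equality}

We now prove the algebraic result underlying Theorem \ref{intro:main}.

\begin{thm}\label{thm:algebra}
Let $A$ be $d$-exact, with $d\ge3$ and $q\ge d+2$. Then $\chi(A)\ge q-d+1$. If $q<2d$, then $\chi(A)\ge q-d+2$.
\end{thm}

We need exterior forms with few linear factors.

\begin{lemma}\label{lem:factors}
Let $U$ be a vector space of dimension $n$, and let $2\le p\le n-2$. There is a nonzero $\varphi\in\Lambda^pU$ such that the space $\{u\in U:u\wedge\varphi=0\}$ is zero, except that it has dimension at most $1$ when $n$ is odd and $p=n-2$.
\end{lemma}

\begin{proof}
Index a basis $(u_i)$ of $U$ by $\mathbb Z/n$. For $0\le l<\lfloor n/2\rfloor$, let $I_l=\{2l+1,\dots,2l+p\}$, and let $\varphi$ be the sum of the corresponding exterior monomials $u_{I_l}$.

Two cyclic intervals of length $p$ whose starting points differ by $t$, where $0<t<n$, each contain $\min\{t,n-t,p,n-p\}$ elements not in the other. For our intervals, this number is at least $2$. Hence the sets $I_l\cup\{i\}$ with $i\notin I_l$ are pairwise distinct. It follows that $u\wedge\varphi=0$ if and only if $u$ lies in the span of the $u_i$ with $i\in\bigcap_lI_l$.

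The complements of the $I_l$ are cyclic intervals of length $n-p\ge2$. Their consecutive starting points differ by $2$, apart from one gap of $3$ when $n$ is odd. So they cover $\mathbb Z/n$, unless $n$ is odd and $n-p=2$, in which case they miss one element.
\end{proof}

\begin{prop}\label{prop:rank}
Let $A$ be $d$-exact, with $d\ge3$ and $q\ge d+2$. Assume $\Lambda^iV\to A_i$ is bijective for all $i<d$. Then either $\chi(A)\ge q-1$, or $d$ is even, $q=d+2$, and $\chi(A)\ge q-2$.
\end{prop}

\begin{proof}
Let $\cG$ be the cokernel of $\Lambda^{d-2}V\otimes\OO(-2)\to\Lambda^{d-1}V\otimes\OO(-1)$. It is a vector bundle on $\PP^n$, say of rank $r$. The Koszul complex embeds $\cG$ in $\Lambda^dV\otimes\OO$, with fiber $v\wedge\Lambda^{d-1}V$ over $[v]$. By our assumption, \eqref{eq:F} also embeds $\cG$ in $A_d\otimes\OO$, with quotient $\cF$. In particular, $\dim A_d=r+\chi(A)$.

Let $P$ be the variety of lines in the fibers of $\cG$, which has dimension $n+r-1$. The two embeddings define morphisms from $P$ to the projective spaces of lines in $\Lambda^dV$ and in $A_d$. Both pull $\OO(1)$ back to $\OO_P(1)$, so their images have the same dimension.

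The fiber of the first morphism over a point $[v\wedge\varphi]$ is the projective space of those $[w]$ with $w\wedge v\wedge\varphi=0$. Its dimension is
\[
e=\dim\{w\in V/\CC v\ :\ w\wedge\varphi=0\text{ in }\Lambda(V/\CC v)\}.
\]
The image of this morphism therefore has dimension at least $n+r-1-e$. The image of the second morphism has dimension at most $r+\chi(A)-1$. Thus $\chi(A)\ge n-e$. Now choose $\varphi$ by applying Lemma \ref{lem:factors} with $U=V/\CC v$ and $p=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
If the theorem fails, then $\delta=0$, or $\delta=1$ and $q<2d$. By Theorem \ref{thm:strand}(2), we may apply Proposition \ref{prop:rank}. We conclude that either $\delta\ge d-1\ge2$, or $d\ge4$ and $\delta\ge d-2\ge2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Parts (1) and (2) follow from Theorems \ref{thm:LP} and \ref{thm:algebra}. If $\chi\ge2$, $q\ge\chi+3$, and $\chi=q-d$, then $d\ge3$ and $q\ge d+2$, contradicting (1).
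\end{proof}

\begin{example}\label{ex:tango}
Both hypotheses in Theorem \ref{thm:algebra} are needed. A smooth theta divisor has $q=d+1$ and $\chi=1$. For $d=2$, let $K\subseteq\Lambda^2V$ be a general subspace of codimension $2q-3$. It contains no nonzero decomposable vector, so $A=\CC\oplus V\oplus\Lambda^2V/K$ is $2$-exact, and $\chi(A)=q-2$. The bundles $\cF$ that arise in this way are Tango's bundles \cite{Tango}.
\end{example}

\section{An improved inequality for surfaces}\label{sec:surfaces}

We now prove Theorem \ref{intro:surface}. Throughout this section, $X$ is a compact K\"ahler surface with $q\ge33$ and no fibration over a curve of genus at least $2$. We write $W=H^0(X,\Omega^1_X)$ and $\chi=p_g-q+1$.

By the classical theorem of Castelnuovo--de Franchis, the wedge product of two independent elements of $W$ is nonzero. So $\Lambda^2W\to H^0(K_X)$ defines a finite morphism on the Grassmannian of $2$-planes in $W$, and hence
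\begin{equation}\label{eq:classical}
\dim\operatorname{im}\bigl(\Lambda^2W\to H^0(K_X)\bigr)\ge2q-3.
\end{equation}

We will use Castelnuovo's bound \cite[Chapter III]{ACGH} for curves in $\PP^{q-3}$. Set $\nu=q-4$. An irreducible nondegenerate curve of degree $s$ in $\PP^{q-3}$ has geometric genus at most
\begin{equation}\label{eq:castelnuovo}
m(s-1)-\binom{m+1}{2}\nu,\qquad\text{where }m=\Bigl\lfloor\frac{s-1}{\nu}\Bigr\rfloor\ge1.
\end{equation}

\subsection{The threefold of tangent directions}
For general $x\in X$, evaluation of $1$-forms embeds $T_xX$ in $W^*$. This defines the Gauss map $\gamma\colon X\dashrightarrow\Gr(2,W^*)$.

\begin{lemma}\label{lem:span}
Let $\Delta\subset X$ be an irreducible curve through a very general point. The planes $T_xX$, for general $x\in\Delta$, span a subspace of $W^*$ of dimension at least $q-1$.
\end{lemma}

\begin{proof}
Let $T\subset\Alb(X)$ be a subtorus of codimension at least $2$. The map $X\to\Alb(X)/T$ is generically finite. Otherwise, its image would be a curve generating a torus of dimension at least $2$, and Stein factorization would give a fibration over a curve of genus at least $2$. There are countably many such $T$, so none of these maps contracts a curve through a very general point.

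If the span in question has codimension at least $2$, then two independent $1$-forms pull back to zero on the normalization of $\Delta$. The image of the Jacobian of that normalization is then a subtorus $T$ of codimension at least $2$, and $X\to\Alb(X)/T$ contracts $\Delta$. This is a contradiction.
\end{proof}

\begin{construction}\label{con:curve}
By Lemma \ref{lem:span}, the map $\gamma$ is generically finite. Let $\Sigma$ be a resolution of its image, and let $W\otimes\OO_\Sigma\to\cE_0$ be the tautological rank $2$ quotient. Blowing up $X$ does not affect the theorem, so we may assume that $\gamma$ lifts to a morphism $f\colon X\to\Sigma$. Let $k$ be its degree.

The bundle $\cE=f^*\cE_0$ is the subsheaf of $\Omega^1_X$ generated by $W$. Set $H_0=\det\cE_0$ and $H=\det\cE$; both are globally generated and big. We have $K_X=H+Z$ with $Z$ effective, so $X$ is projective and of general type. Let $Y\subseteq\PP^{q-1}$ be the image of the morphism $\PP(\cE_0)\to\PP^{q-1}$ defined by $W$. It is nondegenerate, and it is the union of the lines $\ell_\sigma$ parametrized by $\sigma\in\Sigma$.
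\end{construction}

The map $\PP(\cE)\to Y$ is the cotangent map studied in \cite{Roulleau}. The next argument is a standard one in the theory of threefolds covered by lines; see e.g.\ \cite{MePo}.

\begin{lemma}\label{lem:birational}
The map $\PP(\cE_0)\to Y$ is birational.
\end{lemma}

\begin{proof}
A surface containing a two dimensional family of lines is a plane, so $\dim Y=3$. Suppose the map has degree at least $2$. A very general point $y_0\in Y$ is a smooth point that lies on two distinct lines $\ell_{\sigma_1}$ and $\ell_{\sigma_2}$, with $\sigma_1,\sigma_2\in\Sigma$ very general, and the map is \'etale over $y_0$.

Choose a local frame of $\cE_0^*\subseteq W^*\otimes\OO_\Sigma$ near $\sigma_1$. Let $\Pi\subseteq W^*$ be the span of the values at $\sigma_1$ of the two frame vectors and of their first partial derivatives. Then $\dim\Pi\le6$. For all $y\in\ell_{\sigma_1}$ near $y_0$, the affine tangent space to $Y$ at $y$ lies in $\Pi$.

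By \'etaleness, there is a holomorphic family of points $\sigma_2(y)$, defined for these $y$, with $\sigma_2(y_0)=\sigma_2$ and $y\in\ell_{\sigma_2(y)}$. It is not constant, since $\ell_{\sigma_2}\ne\ell_{\sigma_1}$. Each $\ell_{\sigma_2(y)}$ lies in $Y$ and passes through $y$, so the plane in $W^*$ corresponding to it lies in $\Pi$. The closed subset of $\Sigma$ that parametrizes planes contained in $\Pi$ thus contains a curve through $\sigma_2$. Pulling this curve back to $X$ contradicts Lemma \ref{lem:span}.
\end{proof}

Choose general $\omega,\omega'\in W$. They have no common zero as sections of $\cE_0$, and they cut out a general linear space $\PP^{q-3}\subseteq\PP^{q-1}$. By Bertini's theorems, its preimages in $\PP(\cE_0)$ and $\PP(\cE)$ are smooth irreducible curves. These project isomorphically onto the curves $\Gamma_0\in|H_0|$ and $\Gamma\in|H|$ defined by $\omega\wedge\omega'=0$. We have an exact sequence
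\begin{equation}\label{eq:B}
0\to\OO_X^2\xrightarrow{(\omega,\,\omega')}\cE\to B\to0,
\end{equation}
where $B$ is the line bundle on $\Gamma$ that defines the map to $\PP^{q-3}$. Write
\[
g=g(\Gamma),\qquad g_0=g(\Gamma_0),\qquad s_0=\deg Y,\qquad s=\deg B=ks_0.
\]
By Lemma \ref{lem:birational}, $\Gamma_0$ is birational to a nondegenerate curve of degree $s_0$ in $\PP^{q-3}$. The following estimate will handle the case $k\ge2$.

\begin{lemma}\label{lem:degree}
We have $s_0\ge\frac73(q-3)$.
\end{lemma}

\begin{proof}
Suppose not. Then $s_0-1<(7\nu+4)/3\le3\nu$, so \eqref{eq:castelnuovo} applies with $m\le2$ and gives
\begin{equation}\label{eq:g0}
g_0<\frac{5\nu+8}{3}=\frac{5q-12}{3}.
\end{equation}
By \eqref{eq:classical}, we have $h^0(H_0|_{\Gamma_0})\ge2q-4>g_0$, so $H_0|_{\Gamma_0}$ is nonspecial. Set $a=-K_\Sigma\cdot H_0$, so that $H_0^2=2g_0-2+a$. Riemann--Roch gives $g_0-1+a\ge2q-4$. By \eqref{eq:g0}, it follows that $a>(q+3)/3$.

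Let $\lambda$ be a rational number with $0<\lambda<a/H_0^2$. Then $(K_\Sigma+\lambda H_0)\cdot H_0<0$, so $K_\Sigma+\lambda H_0$ is not pseudoeffective. Run the minimal model program for this divisor. Since $H_0$ is nef, each step contracts a $(-1)$-curve, and the program ends with $\PP^2$ or a $\PP^1$-bundle. The general lines or fibers give smooth rational curves $\Delta$ covering $\Sigma$, with $-K_\Sigma\cdot\Delta\le3$ and $(K_\Sigma+\lambda H_0)\cdot\Delta<0$. Thus $H_0\cdot\Delta<3/\lambda$.

The bundle $\cE_0|_\Delta$ is globally generated, so it has $H_0\cdot\Delta+2$ independent sections. The planes parametrized by $\Delta$ span a space of at most this dimension. Lemma \ref{lem:span} therefore gives $H_0\cdot\Delta\ge q-3$. Letting $\lambda$ tend to $a/H_0^2$, we obtain $a(q-3)\le3H_0^2$, that is, $a(q-6)\le6g_0-6$. Our bounds on $a$ and $g_0$ now give
\[
(q+3)(q-6)<30q-90,
\]
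which is false for $q\ge31$.
\end{proof}

\subsection{The submodule generated by the $1$-forms}
The space $H^*(X,\Omega^1_X)$ is a module over the exterior algebra on $H^1(X,\OO_X)=\overline W$. Let $b$ be the dimension of the degree $1$ part of the submodule generated by $W$. In other words, $b$ is the rank of
\[
W\otimes\overline W\longrightarrow H^{1,1}(X).
\]
This number is a birational invariant. Causin--Pirola \cite{CP} bounded it by topological methods. The bound we need comes from a nonembedding theorem, which was used for a closely related problem on Hermitian matrices in \cite{HMW}. Set $\alpha=\alpha(q-1)$.

\begin{lemma}\label{lem:b}
We have $b\ge4q-2\alpha-1$.
\end{lemma}

\begin{proof}
For $u\in W$, let $\theta(u)=[\sqrt{-1}\,u\wedge\overline u]$. These classes span a real subspace $L\subseteq H^{1,1}(X,\mathbb R)$ of dimension $b$. We have
\[
\theta(u)\cdot\theta(w)=\int_X(u\wedge w)\wedge\overline{(u\wedge w)},
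\]
which is positive if $u$ and $w$ are independent and zero otherwise. By the Hodge index theorem, $L$ has signature $(1,b-1)$. The rays in one half of its null cone form a sphere $S^{b-2}$, and $\theta$ induces a smooth map $\CC\PP^{q-1}\to S^{b-2}$.

This map is injective, since proportional null vectors are orthogonal. It is also an immersion. Indeed, the derivative of $\theta$ at $u$ in a direction $w\notin\CC u$ is $[\sqrt{-1}(u\wedge\overline w+w\wedge\overline u)]$. This class has square $-2\,\theta(u)\cdot\theta(w)<0$, so it is not a multiple of $\theta(u)$. As $\CC\PP^{q-1}$ is not a sphere, the map is not surjective, and we obtain an embedding in $\mathbb R^{b-2}$.

By a theorem of Atiyah--Hirzebruch \cite{AH}, $\CC\PP^m$ does not embed smoothly in $\mathbb R^{4m-2\alpha(m)}$. Hence $b-2>4(q-1)-2\alpha$.
\end{proof}

\begin{prop}\label{prop:two}
We have
\begin{enumerate}
\item $s\le g+3-b$, and
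\item $g-1\le10\chi+2q-b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We estimate each cohomology group of $\cE$. The inclusion $\cE\subseteq\Omega^1_X$ induces a map of exterior modules $H^*(\cE)\to H^*(\Omega_X^1)$ that is bijective in degree $0$. Its image therefore contains the submodule generated by $W$. This gives
\[
h^0(\cE)=q\qquad\text{and}\qquad h^1(\cE)\ge b.
\]

By Serre duality, $h^2(\cE)=\dim\Hom(\cE,K_X)$. Recall that $K_X=H+Z$, and consider the map
\[
\Hom(\cE,K_X)\longrightarrow\bigl(H^0(K_X)/H^0(H)\bigr)^2,\qquad\eta\mapsto(\eta(\omega),\eta(\omega')).
\]
The general curve $\Gamma$ is not a component of $Z$, so $\omega$ and $\omega'$ generate $\cE$ at each generic point of $Z$. Any $\eta$ in the kernel thus vanishes along the divisor $Z$. So the kernel is $\Hom(\cE,H)\cong H^0(\cE)$. Since $h^0(H)\ge2q-3$ by \eqref{eq:classical}, we get
\[
h^2(\cE)\le q+2(p_g-2q+3).
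\]
By \eqref{eq:B} and Riemann--Roch on $\Gamma$, we conclude that
\[
s+1-g=\chi(\cE)-2\chi\le2q-b+2(p_g-2q+3)-2(p_g-q+1)=4-b.
\]

(2) Let $X'$ be the minimal model of $X$. Since $H$ is nef and big, the Kawamata--Viehweg vanishing theorem gives
\[
\chi+g-1=h^0(K_X+H)\le h^0(2K_X)=\chi+K_{X'}^2.
\]
We also have $c_2(X')=2\chi-2q+h^{1,1}(X')\ge2\chi-2q+b$. By Noether's formula, $K_{X'}^2=12\chi-c_2(X')\le10\chi+2q-b$.
\end{proof}

\subsection{Proof of Theorem \ref{intro:surface}}

\begin{proof}[Proof of Theorem \ref{intro:surface}]
Set $\beta=4q-2\alpha-3$. Lemma \ref{lem:b} and Proposition \ref{prop:two} give
\begin{equation}\label{eq:sg}
s-1\le g-\beta\qquad\text{and}\qquad10\chi\ge g+\beta-2q+1.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
3g\ge4\beta+10\nu.
\end{equation}

Suppose first that $k=1$. Then $\Gamma$ is birational to a nondegenerate curve of degree $s$ in $\PP^{q-3}$. By \eqref{eq:castelnuovo} and \eqref{eq:sg}, there is an integer $m\ge1$ with
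\[
g\le m(g-\beta)-\binom{m+1}2\nu.
\]
This is impossible for $m=1$. For $m\ge2$, it says that
\[
g\ge h(m):=\beta+\frac{(m+2)\nu}{2}+\frac{\beta+\nu}{m-1}.
\]
The function $h$ is convex. Since $2\nu\le\beta\le5\nu$, we have $h(3)\ge h(4)$ and $h(5)\ge h(4)$. Thus $g\ge h(4)=(4\beta+10\nu)/3$.

Suppose next that $k\ge2$. By Lemma \ref{lem:degree}, $s\ge\frac{14}3(q-3)$, and so \eqref{eq:sg} gives $3g\ge3\beta+14q-45$. Since $\beta\le4q-5$, this is at least $4\beta+10\nu$. This proves \eqref{eq:claim}.

Combining \eqref{eq:claim} with \eqref{eq:sg}, we obtain
\[
30\chi\ge7\beta+10\nu-6q+3=32q-14\alpha-58.
\]
Since $p_g=\chi+q-1$, this is the stated inequality.

The lower bound exceeds $2q-3$ exactly when $q\ge7\alpha$. For $q\ge37$, we have $7\alpha\le7\log_2q\le q$. For $33\le q\le36$, we have $\alpha\le3$. Thus $p_g>2q-3$ for all $q\ge33$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
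Suppose $\chi=q-d\ge2$. Theorem \ref{intro:main} gives $d\le2$. If $d=2$, then $p_g=2q-3$, and Theorem \ref{intro:surface} gives $q\le32$.
\end{proof}

\begin{remark}
We do not expect the slope $31/15$ to be optimal. The symmetric square of a curve of genus $q$ has $p_g=\binom q2$, and we know of no surfaces without fibrations over curves of genus at least $2$ for which $q$ tends to infinity and $p_g$ grows only linearly.
\end{remark}

\end{document}
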